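\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Crowning and Deposing Kings with an Identity Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a tournament, each pair of vertices is joined by one directed edge, and a
\emph{king} is a vertex from which all the others are at distance at most two.
Abboud, Grossman, Naor and Solomon showed that for every $k\ge4$, a randomized
algorithm needs $\Omega(n^2)$ edge queries to find $k$ kings among $n$ vertices.

We give a short, self-contained proof of this theorem for the whole range
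$4\le k\le n$. We turn a $0/1$ matrix into a tournament whose kings can be read
off its rows and columns. An identity matrix padded with zeros then gives, for
each $k$, one explicit tournament with $\Omega(n^2)$ edges that must each be
queried with probability at least $1/3$.
\end{abstract}

\section{Introduction}

Suppose that each two of $n$ players meet once and there are no draws. Drawing an
edge $u\to v$ whenever $u$ beats $v$ gives a directed graph called a
\emph{tournament}. There may be no player who beats everyone, but there is always
a winner in the following weaker sense~\cite{Lan53}.

\begin{definition}[King]
A vertex $u$ \emph{reaches} a vertex $v$ if $u\to v$, or $u\to w\to v$ for some
$w$. A \emph{king} is a vertex that reaches all the other vertices.
\end{definition}

\paragraph*{Model:} An algorithm learns the tournament by asking for the
directions of edges, and it pays only for these queries. It has to output $k$
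kings or report that there are fewer than $k$.

Abboud, Grossman, Naor and Solomon~\cite{AGNS24} found that the randomized
complexity of this task jumps from $O(n)$ for $k\le3$ to $\Omega(n^2)$ for
$k\ge4$. The lower bound is the result that gives their paper its title. For $k=4$
it comes from one tournament with many \emph{donkeys}, vertices that a single edge
flip turns into kings. For general $k$ they plant many random flips and analyze
how quickly an adaptive algorithm can discover them. We ask:

\begin{center}
\textit{Does one tournament with one flipped edge suffice for every $k$?}
\end{center}

It does, provided that the flip crowns a king when $k$ is small and deposes one
when $k$ is large.

\subsection{Our Results}

We give a new proof of the lower bound of~\cite{AGNS24}.

\begin{theorem}\label{thm:main}
For every $4\le k\le n$, the randomized query complexity of finding $k$ kings in
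an $n$-vertex tournament is $\Omega(n^2)$, with a constant that does not depend on
$k$. The same holds for deciding whether $k$ kings exist.
\end{theorem}

Our hard tournament consists of two transitive tournaments and one more vertex.
A single lemma (Lemma~\ref{lem:kings}) lists its kings both before and after a
flip, and the only probabilistic tool is linearity of expectation. For $k<n$, the
same tournaments show that the problem stays hard when $k$ kings are promised to
exist (Remark~\ref{rem:promise}).

\subsection{Related Work}

The proof in~\cite{AGNS24} is the only earlier proof for general $k$ that we know
of. Its tournament has three special vertices and three large sets, each inducing
a tournament in which every vertex is a king. The existence of the latter is a
separate result, due to Maurer~\cite{Mau80}. The proof then flips a random edge at
each of $k-3$ random vertices, bounds the number of vertices whose status an
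algorithm learns, treating those learned quickly and those learned slowly
separately, and concludes with Markov's inequality and Yao's principle. We keep
their idea of donkeys for small $k$, but need neither the all-king building blocks
nor the planted distribution and its analysis. Our proof also covers the endpoint
$k=n$, where listing all the vertices is a correct answer on every input from
their distribution.

Several of our ingredients have appeared elsewhere. The passage from sensitive
edges to a randomized lower bound is Nisan's~\cite{Nis91}. Kings form the
\emph{uncovered set} of social choice theory (see Miller~\cite{Mil80}), and the
containments in Lemma~\ref{lem:kings} are instances of the covering relation.
Maiti and Dey~\cite{MD24} proved that computing the whole uncovered set takes
$\Omega(n^2)$ queries. They use two sets and one extra vertex, as we do; the edges
between their sets determine whether the extra vertex is a king. The same shape
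with two transitive sets occurs in work on tournament fixing~\cite{LPWX26}, and
Arora and Kumar~\cite{AK26} encode a matrix in the edges between two sets to prove
quantum lower bounds. Ismaili Alaoui and Mande~\cite{IM25} use flips that destroy
a \emph{strong} king to show that finding one takes $\Omega(n^2)$ queries. For
$k=n$, Senge~\cite[Section 10.33.31]{Sen26} reports an equivalence in the query
model with Orthogonal Vectors. What we add is a choice of edges that fixes the
exact number of kings while leaving $\Omega(n^2)$ edges sensitive.

\subsection{Open Problems}

The constant in our bound is about $1/216$, and we have not tried to improve it.
Reading the entire input takes about $n^2/2$ queries.

\begin{question}
What is the right leading constant, and how does it depend on $k/n$?
\end{question}

\section{Preliminaries}

\begin{definition}[$k$-King Problem]
Given a tournament on $n$ vertices, output any $k$ distinct kings if it has at
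least $k$ kings, and output $\bot$ otherwise.
\end{definition}

\begin{definition}[Sensitive Edge]
Let $T^e$ be the tournament obtained from $T$ by flipping the edge $e$. For a
given $k$, the edge $e$ is \emph{sensitive} if exactly one of $T$ and $T^e$ has at
least $k$ kings.
\end{definition}

\subsubsection*{Query Complexity}

A query names two vertices and is answered with the direction of the edge between
them. A randomized algorithm chooses its queries adaptively, using random coins,
and on every input it must be correct with probability at least $2/3$. We bound
the expected number of queries from below, and hence also the worst-case number.

\subsection{Preliminary Results}

We need one standard fact, whose proof we include.

\begin{lemma}[Sensitivity Bound \cite{Nis91}]\label{lem:sens}
If $T$ has $s$ sensitive edges, then every randomized algorithm for the $k$-king
problem makes at least $s/3$ queries in expectation on $T$. So does every
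algorithm that only decides whether the answer is $\bot$.
\end{lemma}

\begin{proof}
Let $e$ be sensitive. The algorithm outputs $\bot$ with probability at least $2/3$
on one of $T,T^e$ and at most $1/3$ on the other. With the same coins, the two
runs are identical unless the run on $T$ queries $e$. So the run on $T$ queries
$e$ with probability at least $1/3$. Now sum over the sensitive edges.
\end{proof}

\section{The Complexity of Finding Four or More Kings in the Query Model}

In this section we build a tournament from a matrix, determine its kings, and
deduce Theorem~\ref{thm:main}.

Let $X$ be a $0/1$ matrix \emph{whose top row is zero and in which every row has a
zero}. The tournament $T(X)$ has a vertex for each row, a vertex for each column,
and one more vertex, the \emph{hub}. Its edges are as follows.
\begin{itemize}
\item Every row beats the hub, and the hub beats every column.
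\item A row beats the rows below it, and a column beats the columns to its left.
\item Row $i$ beats column $j$ if $X_{ij}=1$, and loses to it if $X_{ij}=0$.
\end{itemize}
Changing one entry of $X$ thus flips one edge. We identify a row or a column with
the set of positions of its ones, so that we can speak of containment. Equal sets
contain each other.

\begin{lemma}\label{lem:kings}
The kings of $T(X)$ are exactly the hub, the rows that are contained in no row
above them, and the columns that contain no column to their right.
\end{lemma}

\begin{proof}
The hub beats every column, and it reaches each row through a column where that
row has a zero.

A row $r$ beats the hub and the rows below it, and it reaches every column through
the hub. It remains to consider a row $r'$ above $r$. Since $r'$ beats $r$, the
hub and the rows below $r$, the only way for $r$ to reach $r'$ is through a
column, where $r$ must have a one and $r'$ a zero. Such a column exists if and
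only if $r\not\subseteq r'$.

A column $c$ beats the top row and the columns to its left, and it reaches the hub
and the other rows through the top row. It remains to consider a column $c'$ to
the right of $c$. Since $c'$ beats $c$ and the columns to the left of $c$, and $c$
loses to the hub, the only way for $c$ to reach $c'$ is through a row, where $c$
must have a zero and $c'$ a one. Such a row exists if and only if
$c'\not\subseteq c$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main} Restated]
Let $n\ge21$ and $4\le k\le n$. There is an $n$-vertex tournament on which every
randomized algorithm for the $k$-king problem, or for deciding whether $k$ kings
exist, makes at least $(n-15)^2/216$ queries in expectation.
\end{theorem}

\begin{figure}[ht]
\[
\begin{pmatrix}
0&0&0&0&0&0\\
1&0&0&0&0&0\\
0&1&0&0&0&0\\
0&0&*&*&*&0\\
0&0&*&*&*&0\\
0&0&*&*&*&0
\end{pmatrix}
\qquad\qquad\qquad
\begin{pmatrix}
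0&0&0&0&0\\
0&1&*&*&*\\
0&0&1&*&*\\
0&0&0&1&*\\
0&0&0&0&1\\
0&0&0&0&0
\end{pmatrix}
\]
\caption{The shape of $X$ for small $k$ (left) and for large odd $k$ (right). The
stars are zeros. Changing any one of them to a one crowns a king on the left and
deposes a king on the right.}
\label{fig:matrices}
\end{figure}

\begin{proof}
By Lemma~\ref{lem:sens}, it suffices to find a tournament with at least
$(n-15)^2/72$ sensitive edges. We use $T(X)$, where the rows of $X$ are numbered
from $0$ and its only ones are at $(1,1),\dots,(m,m)$; see
Figure~\ref{fig:matrices}. In both cases below there are at least three columns,
and we change only one entry, outside row $0$. So Lemma~\ref{lem:kings} applies
before and after the change.

\medskip\noindent\emph{Case 1 (crowning): $k\le n/3$.}
Let $m=k-4$. Take rows $0,\dots,p$ and columns $1,\dots,q$, where
$p=\lfloor n/2\rfloor-1$ and $q=\lceil n/2\rceil-1$; with the hub, this makes $n$
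vertices. The last column is zero, so every other column contains it. The kings
are therefore the hub, rows $0,\dots,m$ and the last column, $k-1$ in all.

Change an entry $(i,j)$ with $m<i\le p$ and $m<j<q$ to a one. Row $i$ now has the
only one in column $j$, so it becomes a king, and no other vertex changes status.
This gives $(p-m)(q-m-1)\ge(n/6)^2$ sensitive edges.

\medskip\noindent\emph{Case 2 (deposing): $k>n/3$.}
Let $m=\lfloor k/2\rfloor-1\ge3$. Take columns $1,\dots,m$, preceded by a zero
column if $k$ is odd. These columns, the hub and rows $0,\dots,m$ make $k$
vertices. Add $n-k$ zero rows at the bottom. The added rows are contained in row
$0$, so they are not kings, while the other $k$ vertices all are.

Change an entry $(i,j)$ with $1\le i<j\le m$ to a one. Row $j$ is now contained in
row $i$, so it stops being a king, and the added rows are still not kings. Since
$m>(n-9)/6$, this gives $\binom m2\ge(n-15)^2/72$ sensitive edges.
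\end{proof}

The proof is now complete. We close with two side observations.

\begin{remark}[Both directions are needed]
A king is certified by the $n-1$ edges of a spanning tree of depth at most two, so
a tournament with at least $k$ kings has at most $kn$ sensitive edges. A non-king
is certified by its own edges together with those of a vertex it does not reach,
so a tournament with fewer than $k$ kings has at most $2n(n-k+1)$ sensitive edges.
Hence any proof that exhibits $\Omega(n^2)$ sensitive edges must crown when
$k=o(n)$ and depose when $n-k=o(n)$.
\end{remark}

\begin{remark}[A promise does not help]\label{rem:promise}
Let $4\le k<n$, and suppose that an algorithm making at most $Q$ queries finds the
kings with probability at least $2/3$ whenever there are exactly $k$ of them. Let
$T$ be the tournament of Case~1 if $k\le n/3$, and otherwise that of Case~2 built
for $k+1$. Consider the $s=\Omega(n^2)$ flips $e=(i,j)$ listed there. In Case~1
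the flip only crowns row $i$. In Case~2 it only deposes row $j$, because each
diagonal one is still the leftmost one in its row and, except at $(j,j)$, the
topmost one in its column. So each $T^e$ has exactly $k$ kings, and at most $n$ of
these tournaments share the same answer.

Fix the coins and run the algorithm on $T$, allowing it $Q$ queries. It gives the
same output on every $T^e$ whose edge $e$ this run does not query, so it is
correct on at most $Q+n$ of the $T^e$. Averaging over the coins gives
$Q+n\ge2s/3$, that is, $Q=\Omega(n^2)$. For $k=n$ the promise makes the problem
trivial.
\end{remark}

\begin{thebibliography}{LPWX26}

\bibitem[AGNS24]{AGNS24}
Amir Abboud, Tomer Grossman, Moni Naor, and Tomer Solomon.
From donkeys to kings in tournaments.
In \emph{ESA 2024}, LIPIcs 308, pages 3:1--3:14, 2024. arXiv:2410.10475.

\bibitem[AK26]{AK26}
Pragya Arora and Udit Kumar.
Quantum query complexity of tournament solutions.
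arXiv:2610.39702, 2026.

\bibitem[IM25]{IM25}
Ziad Ismaili Alaoui and Nikhil S. Mande.
Hardness of finding kings and strong kings.
In \emph{FSTTCS 2025}, LIPIcs 360, article 36, 2025. arXiv:2504.19386.

\bibitem[Lan53]{Lan53}
H.~G. Landau.
On dominance relations and the structure of animal societies: III. The condition
for a score structure.
\emph{Bulletin of Mathematical Biophysics}, 15:143--148, 1953.

\bibitem[LPWX26]{LPWX26}
Yuxi Liu, Junqiang Peng, Zhonghao Wang, and Mingyu Xiao.
The role of degrees and acyclic neighborhoods in the complexity of tournament
fixing.
arXiv:2602.13422, 2026.

\bibitem[Mau80]{Mau80}
Stephen B. Maurer.
The king chicken theorems.
\emph{Mathematics Magazine}, 53(2):67--80, 1980.

\bibitem[MD24]{MD24}
Arnab Maiti and Palash Dey.
Query complexity of tournament solutions.
\emph{Theoretical Computer Science}, 2024. arXiv:1611.06189. Preliminary version
by Dey in \emph{AAAI 2017}.

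\bibitem[Mil80]{Mil80}
Nicholas R. Miller.
A new solution set for tournaments and majority voting: Further graph-theoretical
approaches to the theory of voting.
\emph{American Journal of Political Science}, 24(1):68--96, 1980.

\bibitem[Nis91]{Nis91}
Noam Nisan.
CREW PRAMs and decision trees.
\emph{SIAM Journal on Computing}, 20(6):999--1007, 1991.

\bibitem[Sen26]{Sen26}
Sebastian Senge.
LAIF: Autoresearch for the rest of us. A framework for open computational
problems, with its results of October and November 2026.
arXiv:2612.01141, 2026.

\end{thebibliography}

\end{document}
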